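\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\spec}{spec}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
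\newcommand{\fE}{\mathfrak E}
\newcommand{\im}{\mathrm i}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\vf}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{\bf Reducibility for a fast driven wave equation\\ by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We give a short proof of Franzoi's reducibility theorem for the wave equation on
the circle with a Sobolev smooth, time quasi-periodic potential of arbitrary size
and large frequency. The conjugacy comes from one application of the contraction
principle in weighted $\ell^1$ spaces of matrices, following the paraproduct method
of Alazard and Shao. No pseudodifferential calculus, Magnus normal form,
Craig--Wayne lemma or KAM iteration is needed. The estimates also improve: for
frequencies of size $M$, the conjugacy is within $O(M^{-1})$ of the identity and the
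eigenvalues of the $n$-th block move by $O(M^{-1}n^{-1})$.

\tableofcontents

\section{Introduction}

Let $\T:=\R/2\pi\Z$, $\nu\ge1$ and $\omega\in\R^\nu$. This paper concerns the equation
\begin{equation}\label{eq:wave}
u_{tt}-u_{xx}+q(x)u+v(\omega t,x)u=0,\qquad x\in\T,
\end{equation}
under the two hypotheses
\begin{gather}
v\in H^S(\T^\nu\times\T,\R),\qquad S>s_0:=\lfloor\tfrac{\nu+1}2\rfloor+2,\qquad
\int_{\T^\nu}v(\vf,x)\,d\vf=0,\tag{\bf V}\label{V}\\
q\in C^\infty(\T,\R),\qquad \inf\spec L_q>0,\qquad L_q:=-\pa_{xx}+q(x).
\tag{\bf Q}\label{Q}
\end{gather}
The potential $v$ may be as large as one likes; the perturbative parameter is
$1/|\omega|$. Franzoi \cite{F23} proved that, for most large $\omega$, a
quasi-periodic change of variables turns \eqref{eq:wave} into an autonomous
block-diagonal system. Our purpose is to prove this theorem by a much shorter argument.

The first result of this kind is due to Franzoi and Maspero \cite{FM19}, who treated
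constant $q$, Dirichlet boundary conditions and potentials analytic in time. The
proof in \cite{F23}, the only one we know under \eqref{V} and \eqref{Q}, has four
parts. Seeley's theory shows that the powers of $L_q$ are pseudodifferential. A
Magnus normal form, modelled on \cite{ADHH}, makes the perturbation small. A Sobolev
version of a lemma of Craig and Wayne \cite{CW} transfers the estimates to the
eigenbasis of $L_q$. Finally a KAM iteration, with Melnikov conditions balanced by a
parameter $\alpha\in(0,1)$, removes the time dependence. For KAM reducibility of
wave equations with small perturbations, see for instance \cite{Mon,BFPT}.

We use none of these four parts. Apart from basic functional analysis, the only
outside input is the classical ordering \eqref{eq:order} of the periodic eigenvalues
of Hill's equation.

The closest work in method is that of Alazard and Shao \cite{AS1,AS2}. Building on
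Bony's paraproduct \cite{Bony} and on ideas of H\"ormander \cite{Hor}, they solve
small divisor problems by standard fixed point theorems. We take three ideas from
them: replacing the conjugacy equation by a paraproduct version of it, extending the
inverse of the homological operator to resonant parameters, and returning to the true
equation through a linear equation for the error. In \cite{AS2} they treat in this way
$\omega\cdot\pa_\vf+A(\vf)$, with $A$ a small, odd, finite matrix. In our problem the
perturbation is not small, and the normal form has infinitely many unknown blocks,
which must be self-adjoint and satisfy second Melnikov conditions. The weight
\eqref{eq:w}, the thresholds \eqref{eq:eta} and the normalization \eqref{eq:gauge}
are what we add to handle this. Two further arguments are borrowed. The commutator
estimate in Section \ref{sec:embed} is a simple case of one due to Delort and Szeftel
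\cite{DS}, see also \cite{Bam}. The counting in Section \ref{sec:measure} adapts the
usual one for asymptotically integer frequencies, as in \cite{Pos,F23}. Both are
proved in full below.

\subsection{Main result}

Put $B:=L_q^{1/2}$. As in \cite{F23}, the pair
$\phi:=(B^{1/2}u+\im B^{-1/2}u_t,\ B^{1/2}u-\im B^{-1/2}u_t)$ solves
\begin{equation}\label{eq:sys}
\im\phi_t=(H_0+W(\omega t))\phi,\qquad H_0:=B\sigma_3,\qquad
W(\vf):=\tfrac12B^{-1/2}v(\vf,\cdot)B^{-1/2}
\begin{pmatrix}1&1\\-1&-1\end{pmatrix},
\end{equation}
where $\sigma_3:=\diag(1,-1)$. By the oscillation theorem
\cite[Ch.~8, Thm.~3.1]{CL}, the eigenvalues of $B$, counted with multiplicity, can be
labelled so that
\begin{equation}\label{eq:order}
0<\lambda_0<\lambda_{-1}\le\lambda_1<\lambda_{-2}\le\lambda_2<\cdots .
\end{equation}
Let $(\psi_j)_{j\in\Z}$ be corresponding real orthonormal eigenfunctions, and let
$\fE_n$, $n\in\N_0$, be the complex span of $\psi_{-n}$ and $\psi_n$. We write
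$\jb{y}:=1+|y|$, where $|y|$ is the Euclidean norm, and
\[
\cH^r:=H^r(\T^{\nu+1})^2,\qquad \cH^r_x:=H^r(\T)^2,\qquad
R_M:=\{\omega\in\R^\nu:\ M\le|\omega|\le2M\}.
\]
The conjugate of an operator $A$ is given by $\overline Af:=\overline{A\bar f}$.

\begin{thm}\label{thm:main}
Assume \eqref{V} and \eqref{Q}, with $S\ge s_0+\sigma_*$ and $\sigma_*:=26\nu+36$.
There are $\gamma_0,C_0>0$, depending only on $\nu$ and $q$, and for each
$\gamma\in(0,\gamma_0]$ there are $M_*>1$ and $C>0$, with the following property. For
every $M\ge M_*$ there is a set $\Omega_\infty\subset R_M$ with
\begin{equation}\label{eq:meas}
\meas(R_M\setminus\Omega_\infty)\le C_0\,\gamma\,\meas(R_M),
\end{equation}
such that for all $\omega\in\Omega_\infty$:

\smallskip\noindent
$(i)$ There is an invertible change of variables $\phi=\cT(\omega;\omega t)\psi$,
quasi-periodic in time, that conjugates \eqref{eq:sys} to
\begin{equation}\label{eq:final}
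\im\psi_t=H^\infty\psi,\qquad
H^\infty=\begin{pmatrix}B^\infty&0\\0&-\overline{B^\infty}\end{pmatrix},\qquad
B^\infty=\diag\{B^\infty_n(\omega):n\in\N_0\},
\end{equation}
where $B_n^\infty$ is a time-independent self-adjoint operator on $\fE_n$.

\smallskip\noindent
$(ii)$ The map $\cT$ preserves the pairs $(f,\bar f)$ and is symplectic, that is,
$\cT^*\sigma_3\cT=\sigma_3$. For $r\in[0,s_0]$,
\begin{equation}\label{eq:close}
\|\cT^{\pm1}-\Id\|_{\cL(\cH^r)}
+\sup_{\vf\in\T^\nu}\|\cT(\omega;\vf)^{\pm1}-\Id\|_{\cL(\cH_x^r)}\le\frac CM .
\end{equation}

\noindent
$(iii)$ The eigenvalues $\lambda^\infty_{-n}\le\lambda^\infty_n$ of $B_n^\infty$ are
real and Lipschitz in $\omega$, and
\begin{equation}\label{eq:eig}
|\lambda_j^\infty(\omega)-\lambda_j|\le\frac{C}{M\jb j},\qquad j\in\Z .
\end{equation}
\end{thm}

\begin{rem}
Theorem 1.1 of \cite{F23} fixes $\alpha\in(0,1)$ and has the larger bounds
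$CM^{-(1-\alpha)/2}$ in \eqref{eq:close} and $CM^{-1}\jb j^{-\alpha}$ in
\eqref{eq:eig}. It therefore follows for every $\alpha$, with $\gamma_*=\gamma$ and
$\Omega^\alpha_\infty=\Omega_\infty$. That statement leaves $\sigma_*$ unspecified,
and we have not optimized it.
\end{rem}

\begin{rem}
Our notation differs from that of \cite{F23} in two places. There $\lambda_n$ stands
for both unperturbed eigenvalues $\lambda_{\pm n}$ of a block; we keep them apart
because they need not coincide. Also, the normal form is written there as
$B^\infty\sigma_3$. The bar in \eqref{eq:final} is the one carried by the second row
of the operator matrices in \cite[Section 2.2]{F23}, and it is forced when the second
component is the conjugate of the first. With an eigenbasis of $B^\infty$ in the
first component and the conjugate basis in the second, the matrix of $H^\infty$ is
$\diag(\lambda^\infty_j)\,\sigma_3$.
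\end{rem}

By Theorem \ref{thm:main}, solutions of \eqref{eq:sys} have the Floquet form
$\phi(t)=\cT(\omega;\omega t)e^{-\im tH^\infty}\cT(\omega;0)^{-1}\phi(0)$. Let
$\Lambda$ be the operator that multiplies $\fE_n\times\fE_n$ by $\jb n$. The norm
$\|\Lambda^r\cdot\|_{L^2}$ is equivalent to that of $\cH^r_x$ (see Section
\ref{sec:blocks}) and is preserved by $e^{-\im tH^\infty}$. This gives the following.

\begin{cor}
For $\omega\in\Omega_\infty$, $r\in[0,s_0]$ and $t\in\R$, the solutions of
\eqref{eq:sys} satisfy
\[
(1-C/M)\,\|\Lambda^r\phi(0)\|_{L^2}\le\|\Lambda^r\phi(t)\|_{L^2}
\le(1+C/M)\,\|\Lambda^r\phi(0)\|_{L^2}.
\]
\end{cor}

\subsection{Scheme of the proof}

We look for $H^\infty=H_0+Z$ with $Z$ block-diagonal. The conjugacy equation is
\begin{equation}\label{eq:conj}
\cD\cT=(W-Z)\cT,\qquad\text{where}\quad
\cD A:=\im\,\omega\cdot\pa_\vf A-(H_0+Z)A+A(H_0+Z).
\end{equation}

\noindent{\bf A norm in which the potential is small.}
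The divisors of $\cD$ have the form $\omega\cdot\ell+\mu-\mu'$, with $\mu,\mu'$
eigenvalues of $H^\infty$, and $W$ contains only modes $\ell\ne0$. If
$|\mu|,|\mu'|\ll M$, such a divisor is typically of size $M$. Otherwise the
corresponding entry of $W$ is $O(1/M)$, because $W$ has order $-1$. We record this
gain in a weight on the modes $\ell\neq0$. In the weighted norms $W$ has size
$M^{-1/2}$ (Lemma \ref{lem:W}), and the inverse of $\cD$ is bounded uniformly in $M$,
with a loss of $s$ derivatives (Lemma \ref{lem:G}).

\smallskip\noindent{\bf The fixed point.}
Let $A\prec X$ be the part of the product $AX$ in which the frequency of $A$ does not
exceed that of $X$. If $\cT=\Id+\cT\prec X$, then by the Leibniz rule \eqref{eq:conj}
becomes
\[
\cT\prec\cD X=W-Z+\big(W(\cT\prec X)-(W\cT)\prec X\big).
\]
When $W$ is smooth and $\cT$, $X$ have $s$ derivatives, the bracket has $2s$
derivatives (Lemma \ref{lem:prod}). This pays for the small divisors, so the
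contraction principle applies. A constant block-diagonal term added to $\cT$ lets us
take $Z$ self-adjoint.

\smallskip\noindent{\bf The Melnikov conditions.}
The fixed point exists for every $\omega$ and is Lipschitz in $\omega$. It solves
\eqref{eq:conj} when the final eigenvalues are non-resonant, so frequencies are
removed only once, at the end.

\section{Functional settings}

Throughout, $M\ge1$ and $0<\gamma\le1$. Unless stated otherwise, constants $C$ and
$O(\cdot)$ may depend on $\nu,q,v,\gamma$, but not on $M$ or $\omega$. The symbol
$\|\cdot\|$ denotes the operator norm on $L^2(\T)^2$.

\subsection{Block representation of operators}\label{sec:blocks}

The min-max principle gives $|\lambda_j^2-j^2|\le\|q\|_{L^\infty}$. The gaps
$\lambda_{-n-1}-\lambda_n$, $n\in\N_0$, thus tend to $1$, and they are positive by
\eqref{eq:order}. Let $c_0\in(0,1]$ be a lower bound for these gaps and for
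$\lambda_0$. Then
\begin{equation}\label{eq:spec}
\lambda_j\ge c_0\jb j,\qquad
|\lambda_j-\lambda_{j'}|\ge c_0\big||j|-|j'|\big|,\qquad
\big|\lambda_j-|j|\big|\le\frac{\|q\|_{L^\infty}}{c_0\jb j}.
\end{equation}
The norms $\|f\|_{H^r(\T)}$ and $\|B^rf\|_{L^2}$ are equivalent: by elliptic
regularity for $r\in2\N_0$, and by interpolation and duality for all other $r$. Hence
$\|\Lambda^r\cdot\|_{L^2}$ is an equivalent norm on $\cH_x^r$.

For $a=(n,\pm)$ with $n\in\N_0$, put $n_a:=n$, $\fE_{(n,+)}:=\fE_n\times\{0\}$ and
$\fE_{(n,-)}:=\{0\}\times\fE_n$. Let $P_a$ be the orthogonal projection onto $\fE_a$.
We identify a family of operators $A(\vf)=\sum_\ell\hat A(\ell)e^{\im\ell\cdot\vf}$
with its blocks $A_a^b(\ell):=P_a\hat A(\ell)P_b$. Its component of \emph{degree}
$k=(\ell,h)\in\Z^\nu\times\Z$ is
\[
A_k:=e^{\im\ell\cdot\vf}\sum_{n_a-n_b=h}A_a^b(\ell).
\]
Degrees add under products. The operator $A_k$ maps each of the mutually orthogonal
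spaces $e^{\im\ell'\cdot\vf}(\fE_n\times\fE_n)$ into the one with index
$(\ell',n)+k$. So $\|A_k\|$ does not depend on $\vf$ and is within a factor $2$ of
$\sup_{n_a-n_b=h}\|A_a^b(\ell)\|_{\HS}$, where $\HS$ is the Hilbert--Schmidt norm.
For the same reason, and since $\jb{y+y'}\le\jb y\jb{y'}$,
\begin{gather}
\|\Lambda^rA_k\Lambda^{-r}\|\le\jb k^{|r|}\|A_k\|,\qquad r\in\R,\label{eq:shift}\\
\|A\|_{\cL(\cH^r)}+\sup_\vf\|A(\vf)\|_{\cL(\cH^r_x)}\le C_r\sum_k\jb k^r\|A_k\|,
\qquad r\ge0.\label{eq:action}
\end{gather}
In \eqref{eq:action} we used that $\|\phi\|_{\cH^r}^2$ is comparable to
$\sum_{\ell,a}\jb{(\ell,n_a)}^{2r}\|P_a\hat\phi(\ell)\|_{L^2}^2$.

We also need the operations
\[
A^\dagger:=\sigma_3A^*\sigma_3,\qquad [A]:=\sum_aA_a^a(0),\qquad
\Pi A:=\tfrac12([A]+[A]^*),\qquad \Pi'A:=\tfrac12([A]-[A]^*).
\]
We call $A$ \emph{block-diagonal} if $A=[A]$. Such an operator has degree $0$ and
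commutes with $\Lambda$ and $\sigma_3$. Note that $[A^\dagger]=[A]^*$ and
$W^\dagger=W$.

\subsection{Weighted norms and paraproducts}

Fix $s:=6\nu+8$. For $k=(\ell,h)$ define
\begin{equation}\label{eq:w}
w_k=w_\ell:=\begin{cases}1&\text{if }\ell=0,\\ M^{1/2}&\text{if }\ell\ne0.\end{cases}
\end{equation}

\begin{defn}
The Banach spaces $\cX$ and $\cY$ are defined by the norms
\[
|A|_\cX:=\sum_kw_k\jb k^s\|A_k\|,\qquad
|A|_\cY:=\sum_kw_k^{-1}\jb k^{2s}\|\Lambda A_k\| .
\]
The paraproduct and its remainder are
\[
A\prec X:=\sum_{|k|\le|k'|}A_kX_{k'},\qquad R(Y,A,X):=Y(A\prec X)-(YA)\prec X .
\]
\end{defn}

Changes of variables will lie in $\cX$ and perturbations in $\cY$. The maps
$[\,\cdot\,]$, $\Pi$, $\Pi'$ do not increase either norm, and $\dagger$ is an
isometry of $\cX$. Moreover $|\Id|_\cX=1$ and $\Id\prec X=X$.

\begin{lem}\label{lem:prod}
{\bf (Products).} For $A,X\in\cX$ and $Y\in\cY$:
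\begin{itemize}
\item[$(i)$] $|AX|_\cX$ and $|A\prec X|_\cX$ are at most $|A|_\cX|X|_\cX$;
\item[$(ii)$] $|YA|_\cY\le|Y|_\cY|A|_\cX$ if $A$ is block-diagonal;
\item[$(iii)$] $|A\prec Y|_\cY\le4^s|A|_\cX|Y|_\cY$;
\item[$(iv)$] $|R(Y,A,X)|_\cY\le4^s|Y|_\cY|A|_\cX|X|_\cX$, and $R(Y,A,X)=0$ if $Y$ is
block-diagonal.
\end{itemize}
\end{lem}

\begin{proof}
We have $w_{k+k'}\le w_kw_{k'}$, which gives $(i)$. Item $(ii)$ is immediate. Since
$w$ is even, we also have $w_{k+k'}^{-1}\le w_kw_{k'}^{-1}$. If $|k|\le|k'|$ then
$\jb{k+k'}\le2\jb{k'}$, and
$\|\Lambda A_kY_{k'}\|\le\jb k\|A_k\|\|\Lambda Y_{k'}\|$ by \eqref{eq:shift}. This
gives $(iii)$. For $(iv)$, write
\[
R(Y,A,X)=\sum_{k_1,k_2,k_3}
\big(\mathbf 1_{|k_2|\le|k_3|}-\mathbf 1_{|k_1+k_2|\le|k_3|}\big)\,
Y_{k_1}A_{k_2}X_{k_3}.
\]
The coefficient vanishes if $k_1=0$. Where it does not vanish, $|k_3|$ lies between
$|k_2|$ and $|k_1+k_2|$, so $\big||k_2|-|k_3|\big|\le|k_1|$. Then $k:=k_1+k_2+k_3$
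satisfies $|k|\le2|k_1|+2\min(|k_2|,|k_3|)$, whence
\[
\jb k^{2s}\le4^s\jb{k_1}^{2s}\jb{k_2}^s\jb{k_3}^s .
\]
Multiply by $w_k^{-1}\le w_{k_1}^{-1}w_{k_2}w_{k_3}$ and by
$\|\Lambda Y_{k_1}\|\|A_{k_2}\|\|X_{k_3}\|$, and sum.
\end{proof}

\section{Embedding of the potential}\label{sec:embed}

\begin{lem}\label{lem:W}
{\bf (Size of the potential).} We have $\hat W(0)=0$ and $|W|_\cY\le C_1M^{-1/2}$,
with $C_1>0$ independent of $M$.
\end{lem}

\begin{proof}
Let $p:=2s+\nu+2$. Then $2p=\sigma_*$, so $v\in C^{2p}(\T^{\nu+1})$ by Sobolev
embedding. Let $f\in C^{2p}(\T)$ act by multiplication. Commuting a differential
operator with $L_q$ raises its order by at most one and uses at most two derivatives
of its coefficients. So the $p$-fold commutator $F:=[L_q,\dots,[L_q,f]\dots]$ has
order at most $p$, with coefficients bounded by $C\|f\|_{C^{2p}}$. Since
$\|\psi_{j'}\|_{H^p}\le C\lambda_{j'}^p$,
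\[
|\lambda_j^2-\lambda_{j'}^2|^p\,|(f\psi_{j'},\psi_j)|=|(F\psi_{j'},\psi_j)|
\le C\|f\|_{C^{2p}}\lambda_{j'}^p .
\]
Divide by $(\lambda_j+\lambda_{j'})^p$ and use \eqref{eq:spec}. With $h:=|j|-|j'|$,
this gives $|h|^p|(f\psi_{j'},\psi_j)|\le C\|f\|_{C^{2p}}$.

Now take $f=\hat v(\ell,\cdot)$, for which
$\|f\|_{C^{2p}}+\jb\ell^p\|f\|_{L^\infty}\le C$. We obtain
$|(f\psi_{j'},\psi_j)|\le C\jb k^{-p}$ with $k=(\ell,h)$. As
$\jb j(\lambda_j\lambda_{j'})^{-1/2}\le C\jb h^{1/2}$, it follows that
\[
\jb k^{2s}\|\Lambda W_k\|\le C\jb k^{2s+1/2-p}=C\jb k^{-\nu-3/2},
\]
which is summable over $\Z^{\nu+1}$. Finally $\hat W(0)=0$ by \eqref{V}, so
$w_k^{-1}=M^{-1/2}$ whenever $W_k\ne0$.
\end{proof}

\section{The reducibility transformation}

\subsection{The homological equation}

Let $\omega\in\R^\nu$, let $Z=\Pi Z$ be bounded, and let $\cD=\cD_{\omega,Z}$ be as in
\eqref{eq:conj}. Denote by $H_a$ the restriction of $H_0+Z$ to $\fE_a$. Then $\cD$
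acts separately on each block $\xi=A_a^b(\ell)$, by
\[
\cD_{\ell ab}\,\xi:=-(\omega\cdot\ell)\,\xi-H_a\xi+\xi H_b .
\]
This operator is self-adjoint for the Hilbert--Schmidt product, on a space of
dimension at most $4$. Its eigenvalues are $-(\omega\cdot\ell+\mu-\mu')$, with
$\mu\in\spec H_a$ and $\mu'\in\spec H_b$. Set
\begin{equation}\label{eq:eta}
\theta_\ell:=\gamma\jb\ell^{-\nu-1},\qquad
\eta_{\ell ab}:=\theta_\ell^3\Big(1+\frac{w_\ell^2}{\jb{n_a+n_b}}\Big).
\end{equation}
We call $(\omega,Z)$ \emph{non-resonant} if
\begin{equation}\label{eq:mel}
|\omega\cdot\ell+\mu-\mu'|\ge\eta_{\ell ab}\qquad
\text{for all }(\ell,a,b)\ne(0,a,a),\ \mu\in\spec H_a,\ \mu'\in\spec H_b .
\end{equation}
The odd function $g_\eta(t):=t/\max(t^2,\eta^2)$ equals $1/t$ for $|t|\ge\eta$. It is
bounded by $\eta^{-1}$ and has Lipschitz constant $\eta^{-2}$. For every
$(\omega,Z)$, resonant or not, define $G=G_{\omega,Z}$ by
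\[
(GY)_a^b(\ell):=g_{\eta_{\ell ab}}(\cD_{\ell ab})\,Y_a^b(\ell)\quad
\text{if }(\ell,a,b)\ne(0,a,a),\qquad [GY]:=0 .
\]

\begin{lem}\label{lem:G}
{\bf (Homological equation).} For $Y\in\cY$,
\[
|G_{\omega,Z}Y|_\cX\le C|Y|_\cY,\qquad
|(G_{\omega,Z}-G_{\omega',Z'})Y|_\cX\le C\big(|\omega-\omega'|+\|Z-Z'\|\big)|Y|_\cY .
\]
If $(\omega,Z)$ is non-resonant, then $\cD GY=Y-[Y]$.
\end{lem}

\begin{proof}
The last claim is clear from the definition. Let $D,D'$ be self-adjoint matrices, with
orthonormal eigenbases $(e_i),(e'_j)$ and eigenvalues $(d_i),(d'_j)$. For any real
function $g$ we have $((g(D)-g(D'))e_j',e_i)=(g(d_i)-g(d'_j))(e'_j,e_i)$. Summing
squares gives $\|g_\eta(D)-g_\eta(D')\|_{\HS}\le\eta^{-2}\|D-D'\|_{\HS}$. So, on the
block $(\ell,a,b)$ and with $\eta=\eta_{\ell ab}$, the operators $G_{\omega,Z}$ and
$G_{\omega,Z}-G_{\omega',Z'}$ have norms at most
\[
\eta^{-1}\qquad\text{and}\qquad
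4\jb\ell\eta^{-2}\big(|\omega-\omega'|+\|Z-Z'\|\big).
\]
Let $k=(\ell,n_a-n_b)$. Since $\jb{n_a+n_b}\le2\jb{n_a}\jb k$ and $s=6(\nu+1)+2$,
\[
\max\big(\eta^{-1},\jb\ell\eta^{-2}\big)
\le\jb\ell\,\theta_\ell^{-6}\,\frac{\jb{n_a+n_b}}{w_\ell^2}
\le2\gamma^{-6}\,\frac{\jb k^s\jb{n_a}}{w_k^2}.
\]
The last fraction is the ratio of the weights of this block in $\cY$ and in $\cX$.
\end{proof}

\subsection{The fixed point}

To $\omega\in\R^\nu$ and $(Q,Y)\in\cX\times\cY$ we associate
\begin{equation}\label{eq:aux}
\begin{gathered}
Z:=\Pi Y,\qquad X:=G_{\omega,Z}Y,\qquad \Psi:=X+Q,\qquad \cT:=\Id+\Psi,\\
K:=-\Pi\big(\Psi\prec X+\tfrac12\Psi^\dagger\Psi\big).
\end{gathered}
\end{equation}
The system to be solved is
\begin{equation}\label{eq:fp}
\begin{aligned}
Q&=K+\Psi\prec X,\\
Y&=W+(W-Z)K+R(W,\cT,X)-\Psi\prec(Y-[Y]).
\end{aligned}
\end{equation}
To express reality, put $\cC(f_1,f_2):=(\bar f_2,\bar f_1)$ and $A^c:=\cC A\cC$. Then
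$H_0^c=-H_0$ and $W^c=-W$.

\begin{prop}\label{prop:fp}
{\bf (Contraction).} There is $M_*>1$ such that, for $M\ge M_*$ and every
$\omega\in\R^\nu$, system \eqref{eq:fp} has a solution with $\cT^c=\cT$, $Z^c=-Z$ and
\begin{gather}
|Q|_\cX+|Y-W|_\cY\le C/M,\qquad |X|_\cX\le\tfrac14,\qquad|\Psi|_\cX\le\tfrac14,
\label{eq:est1}\\
\|\Lambda Z(\omega)\|\le C/M\le c_0/4,\qquad
\|Z(\omega)-Z(\omega')\|\le\tfrac14|\omega-\omega'| .\label{eq:est2}
\end{gather}
\end{prop}

\begin{proof}
Let $\varepsilon:=C_1M^{-1/2}\le1$, so that $|W|_\cY\le\varepsilon$, and let
$\mathcal B$ be the ball $|Q|_\cX+|Y|_\cY\le2\varepsilon$. On
$\R^\nu\times\mathcal B$, the quantities $W,Y,Z\in\cY$ and $X,\Psi\in\cX$ have norm
$O(\varepsilon)$ and Lipschitz constant $O(1)$ in $(\omega,Q,Y)$, by Lemma
\ref{lem:G}.

Write the right-hand side of \eqref{eq:fp} as $(0,W)+\cN(\omega,Q,Y)$. Substitute the
definition of $K$ and expand $R(W,\cT,X)=R(W,\Id,X)+R(W,\Psi,X)$. Then each term of
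$\cN$ is real bilinear or trilinear in $W,Y,Z,X,\Psi$, and is bounded into
$\cX\times\cY$ by Lemma \ref{lem:prod}. Hence $\cN$ has norm $O(\varepsilon^2)$ and
Lipschitz constant $O(\varepsilon)$ in $(\omega,Q,Y)$.

For large $M$, the right-hand side is therefore a contraction of $\mathcal B$ into
itself. Its fixed point satisfies $(Q,Y-W)=\cN=O(1/M)$ and has Lipschitz constant
$O(\varepsilon)$ in $\omega$. Since $[W]=0$, we have $\|\Lambda Z\|\le|Y-W|_\cY$. This
proves \eqref{eq:est1} and \eqref{eq:est2}.

The antilinear map $A\mapsto A^c$ exchanges the signs in the block indices and sends
degree $(\ell,h)$ to $(-\ell,h)$. So it preserves the norms and the thresholds
\eqref{eq:eta}, and it commutes with products, $\prec$, $\dagger$ and $[\,\cdot\,]$.
We have $(\cD_{\omega,Z}A)^c=-\cD_{\omega,-Z^c}A^c$, and $g_\eta$ is real and odd, so
$(G_{\omega,Z}Y)^c=G_{\omega,-Z^c}(-Y^c)$. Thus the contraction commutes with the
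isometry $(Q,Y)\mapsto(Q^c,-Y^c)$. Its unique fixed point is invariant under this
map, which gives $Z^c=-Z$ and $\cT^c=\cT$.
\end{proof}

\subsection{Conjugation to the block-diagonal system}

From now on the objects in \eqref{eq:aux} are those of Proposition \ref{prop:fp}, and
\[
\Omega_\infty:=\{\omega\in R_M:\ (\omega,Z(\omega))\text{ is non-resonant}\}.
\]

\begin{prop}\label{prop:conj}
{\bf (Conjugation).} If $\omega\in\Omega_\infty$, then \eqref{eq:conj} holds and
$\cT^\dagger\cT=\Id$.
\end{prop}

\begin{proof}
Put $V:=W-Z=V^\dagger$ and $E:=\cD\cT-V\cT$. We measure the error $E$ in the weak norm
$|F|_*:=\sum_k\|\Lambda^{-1}F_k\|$, which $\Pi'$ does not increase. By
\eqref{eq:shift}, for $A\in\cX$,
\begin{equation}\label{eq:weak}
|\cD A|_*<\infty,\qquad
\max\big(|FA|_*,\ |AF|_*,\ |F\prec A|_*,\ |A\prec F|_*\big)\le|A|_\cX|F|_* .
\end{equation}
So $|E|_*<\infty$, and all the series below converge absolutely in this norm. The
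derivation $\cD$ preserves degrees, so the Leibniz rule holds for $\prec$ as well as
for the product. Also $(\cD A)^\dagger=-\cD(A^\dagger)$ and $[\cD A]=\cD[A]$.

\smallskip\noindent{\bf Step I.}
Since $\cD X=Y-[Y]$ by Lemma \ref{lem:G}, and $R(Z,\cT,X)=0$, system \eqref{eq:fp}
says that
\[
\cT=\Id+K+\cT\prec X,\qquad \cT\prec\cD X=V(\Id+K)+R(V,\cT,X)+Z-[Y].
\]
The first identity gives
\begin{align*}
\cD\cT&=\cD K+(\cD\cT)\prec X+\cT\prec\cD X,\\
V\cT&=V(\Id+K)+(V\cT)\prec X+R(V,\cT,X).
\end{align*}
Subtracting and using the second identity, we find
\begin{equation}\label{eq:E}
E=E\prec X+\Theta,\qquad \Theta:=\cD K-\Pi'Y .
\end{equation}
Here $\cD K$ is the commutator of two block-diagonal operators with self-adjoint
blocks. Hence $\Theta=\Pi'\Theta$.

\smallskip\noindent{\bf Step II.}
Since $[X]=0$, the definition of $K$ gives
$\Pi\Psi=K+\Pi(\Psi\prec X)=-\frac12[\Psi^\dagger\Psi]$. Therefore
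\begin{equation}\label{eq:gauge}
[\cT^\dagger\cT]=\Id+2\Pi\Psi+[\Psi^\dagger\Psi]=\Id .
\end{equation}
On the other hand, because $V^\dagger=V$,
\begin{equation}\label{eq:sympl}
\cD(\cT^\dagger\cT)=\cT^\dagger(V\cT+E)-(V\cT+E)^\dagger\cT
=\cT^\dagger E-(\cT^\dagger E)^\dagger .
\end{equation}
Apply $[\,\cdot\,]$. The left-hand side vanishes by \eqref{eq:gauge}, so
$\Pi'(\cT^\dagger E)=0$. By \eqref{eq:E} we have
$\cT^\dagger E=\Theta+E\prec X+\Psi^\dagger E$, and thus
$\Theta=-\Pi'(E\prec X+\Psi^\dagger E)$. Inserting this in \eqref{eq:E} and using
\eqref{eq:weak} and \eqref{eq:est1}, we get
\[
|E|_*\le\big(2|X|_\cX+|\Psi|_\cX\big)|E|_*\le\tfrac34|E|_* .
\]
So $E=0$, which is \eqref{eq:conj}. Now \eqref{eq:sympl} reads
$\cD(\cT^\dagger\cT)=0$. By \eqref{eq:mel}, $\cT^\dagger\cT$ is block-diagonal, and by
\eqref{eq:gauge} it is the identity.
\end{proof}

\subsection{Melnikov conditions and measure estimates}\label{sec:measure}

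\begin{prop}\label{prop:meas}
{\bf (Measure estimate).} If $\gamma\le\gamma_0:=c_0/4$ and $M\ge M_*$, then
\eqref{eq:meas} holds, with $C_0$ depending only on $\nu$ and $q$.
\end{prop}

\begin{proof}
In this proof constants depend only on $\nu$ and $q$, and measures are divided by
$\meas(R_M)$. Order the eigenvalues of each $H_a$ increasingly. By the min-max
principle, \eqref{eq:spec} and \eqref{eq:est2}, each of them is a
$\frac14$-Lipschitz function $\mu$ of $\omega\in\R^\nu$, and
\begin{equation}\label{eq:mu}
|\mu(\omega)\mp n|\le C/\jb n\qquad\text{for }a=(n,\pm).
\end{equation}
If $\ell=0$ and $a\ne b$, the same two estimates give
$|\mu-\mu'|\ge c_0/2\ge2\gamma^3\ge\eta_{0ab}$. So \eqref{eq:mel} can fail only for
$\ell\ne0$.

Fix $\ell\ne0$ and write $\theta:=\theta_\ell\le1$. If $f$ is $\frac12$-Lipschitz,
then $\omega\cdot\ell+f(\omega)$ increases at a rate of at least $|\ell|/2$ in the
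direction of $\ell$. By Fubini's theorem,
\begin{equation}\label{eq:slab}
\{\omega\in R_M:\ |\omega\cdot\ell+f(\omega)|\le\delta\}
\quad\text{has measure at most}\quad\frac{C\delta}{M|\ell|}.
\end{equation}
Suppose that $|\omega\cdot\ell+\mu-\mu'|<\eta_{\ell ab}$ at some $\omega\in R_M$.
There are three cases.

\smallskip\noindent
\emph{Case 1: $\jb{n_a+n_b}\le\theta M$.} Then $|\mu|+|\mu'|\le C\theta M$ and
$\eta_{\ell ab}\le2\theta M$, so $|\omega\cdot\ell|\le C\theta M$. By
\eqref{eq:slab}, these $\omega$ form a set of measure at most $C\theta$.

\smallskip
In the other two cases $\jb{n_a+n_b}>\theta M$, and hence
$\eta_{\ell ab}\le2\theta^2$.

\smallskip\noindent
\emph{Case 2: $\min(\jb{n_a},\jb{n_b})\ge1/\theta$.} By \eqref{eq:mu},
$|\omega\cdot\ell+m|\le C\theta$ for some integer $m$, and necessarily
$|m|\le CM|\ell|$. Summing \eqref{eq:slab} over these $m$ gives a measure of at most
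$C\theta$.

\smallskip\noindent
\emph{Case 3: $\min(\jb{n_a},\jb{n_b})<1/\theta$.} By \eqref{eq:mu},
$|n_a-n_b|\le|\mu-\mu'|+C\le CM|\ell|$. This leaves at most $CM|\ell|/\theta$ pairs of
eigenvalues. By \eqref{eq:slab} with $f=\mu-\mu'$, each pair removes a measure of at
most $C\theta^2/(M|\ell|)$. The total is again at most $C\theta$.

\smallskip
Since $\sum_{\ell\in\Z^\nu}\theta_\ell\le C\gamma$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Proposition \ref{prop:meas} gives \eqref{eq:meas}. Let $\omega\in\Omega_\infty$ and
$H^\infty:=H_0+Z$. This operator is block-diagonal with self-adjoint blocks, and
$(H^\infty)^c=-H^\infty$, so it has the form \eqref{eq:final}. Item $(iii)$ follows
from \eqref{eq:est2} and the min-max principle.

Since $|\Psi|_\cX\le\frac14$, the operator $\cT$ is invertible in the Banach algebra
$\cX$. By \eqref{eq:shift}, $\cT^{\pm1}$ are $C^1$ maps from $\T^\nu$ to
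$\cL(\cH_x^r)$ for $|r|\le s-1$, a range which contains $[-1,s_0]$. For
$\phi=\cT(\omega;\omega t)\psi$, equation \eqref{eq:conj} gives
\[
\im\phi_t-(H_0+W(\omega t))\phi=\cT(\omega;\omega t)\,(\im\psi_t-H^\infty\psi).
\]
This proves $(i)$.

The identities $\cT^c=\cT$ and $\cT^{-1}=\cT^\dagger$ are the first two claims of
$(ii)$. For the estimate, write $\Psi=GW+\big(G(Y-W)+Q\big)$. Like $W$, the first term
has only modes $\ell\ne0$, on which $w_k=M^{1/2}$. By Lemmas \ref{lem:W} and
\ref{lem:G} and by \eqref{eq:est1},
\[
\sum_k\jb k^s\|\Psi_k\|\le M^{-1/2}|GW|_\cX+|G(Y-W)+Q|_\cX\le C/M .
\]
The same bound holds for $\Psi^\dagger=\cT^{-1}-\Id$, and \eqref{eq:close} follows
from \eqref{eq:action}. \qed

\begin{rem}
If $v\ne0$, the rate $1/M$ in \eqref{eq:close} cannot be improved. Indeed,
\eqref{eq:conj} reads $W=Z+\cD\Psi-(W-Z)\Psi$. Fix a block $W_a^b(\ell)\neq0$. Then
$\ell\ne0$, so $Z$ does not contribute to it, and
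$\|W_a^b(\ell)\|\le CM\sup_\vf\|\Psi(\vf)\|$.
\end{rem}

\end{document}
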